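\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cplus}{\mathbb{C}^+}
\newcommand{\mapa}{Mar\v{c}enko--Pastur}
\newcommand{\Hinf}{H_{\infty}}
\newcommand{\vinf}{v_{\infty}}
\newcommand{\hatH}{\widehat{H}_n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{fact*}{Fact}

\title{A short proof of consistency for spectrum estimation\\
of large dimensional covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the number of variables is comparable to the sample size, sample
eigenvalues give a distorted picture of the spectrum of a covariance matrix.
El Karoui proposed to estimate the population spectral distribution by the
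probability measure that best fits the \mapa\ equation on a set of points, and
proved that this estimator is strongly consistent.

We give a short and elementary proof of his theorem. One algebraic identity
for the kernel of the equation shows that a measure which fits well has nearly
the right trigonometric moments, once the real line is mapped onto a circle.
The Weierstrass approximation theorem then gives consistency. Beyond the
\mapa\ theorem, on which the estimator is based, we use no random matrix
theory. We use no complex analysis, and no inversion or continuity theorem for
Stieltjes transforms. The original assumptions of a finite fourth moment and
of bounded population spectra are not needed.
\end{abstract}

\section{Introduction}

Principal Component Analysis and many other multivariate methods depend on the
eigenvalues of a $p\times p$ population covariance matrix $\Sigma_p$. If the
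sample size $n$ is much larger than $p$, the sample eigenvalues estimate them
well. If $p/n$ is not small, they do not. For example, when $\Sigma_p$ is the
identity and $p=n$, the sample eigenvalues spread over the interval $[0,4]$,
although every population eigenvalue equals $1$.

The distortion is described by an equation of \citet{mp67}.
\citet{elkaroui08} turned this equation into an estimator: he substitutes the
observed spectrum into it, and minimizes the largest residual over candidate
population spectral distributions. His main result (Theorem 2 of that paper)
says that the minimizer converges weakly to the true distribution, almost
surely.

The original proof goes through one lemma and three propositions. It invokes
two outside results in addition to the \mapa\ theorem. One is the almost sure
limit of the largest sample eigenvalue \citep{geman80,ybk88}, which keeps
denominators away from zero and is the reason for assuming a fourth moment and
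bounded spectra. The other is the convergence criterion of \citet{gh03} for
Stieltjes transforms, which carries out the inversion. A further argument with
Wasserstein distances handles the discretized estimator.

Our proof uses none of these. It is built on the kernel
$k_u(\lambda)=\lambda/(1+\lambda u)$ of the \mapa\ equation, and on the identity
\[
k_u-k_w=(w-u)\,k_uk_w\;.
\]
Read from left to right, the identity shows that the random loss is close to a
deterministic one, with an error that does not depend on the candidate
measure. Read from right to left, it expresses products of kernels as linear
combinations of kernels. The loss therefore controls the integrals of all
powers of a single kernel. Since a kernel maps the real line into a circle,
the problem reduces to the method of moments on a circle.

Section \ref{sec:background} recalls the background. Section
\ref{sec:estimator} defines the estimator and discusses earlier work. Section
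\ref{sec:consistency} contains the theorem, its proof, and the extension to
the discretized estimator.

Throughout, $p=p(n)$ and $\gamma_n=p/n$. We write $\cplus$ for the open upper
half-plane, $\|\cdot\|$ for the supremum norm on $\R$, and $\Rightarrow$ for
weak convergence. All measures are Borel measures on $\R$.

\section{Background: spectra of sample covariance matrices}
\label{sec:background}

\subsection{Spectral distributions and Stieltjes transforms}

The spectral distribution of a Hermitian matrix gives equal mass to each of
its eigenvalues, counted with multiplicity. That of $\Sigma_p$ is denoted
$H_p$. The Stieltjes transform of a probability measure $G$ is
$m_G(z)=\int (x-z)^{-1}dG(x)$, for $z\in\cplus$. We need only the following
two remarks.

\begin{fact*}
\leavevmode
\begin{enumerate}
\item $m_G$ maps $\cplus$ into $\cplus$, and
$|m_G(z)-m_G(z')|\le |z-z'|/(\im z\,\im z')$.
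\item If $C$-Lipschitz functions on a compact set converge pointwise, they
converge uniformly.
\end{enumerate}
\end{fact*}

The first holds for each integrand $(x-z)^{-1}$, hence for the integral. For
the second, the limit is also $C$-Lipschitz, so the largest error exceeds the
largest error on a finite $\eta$-net by at most $2C\eta$.

\subsection{The \mapa\ equation}

Let $X$ be the $n\times p$ data matrix, and let $v_n$ be the Stieltjes
transform of the spectral distribution of $XX^*/n$. This is the function
called $v_{F_p}$ by \citet{elkaroui08}. Our only probabilistic input is the
classical theorem that underlies his estimator, in the version of
\citet[Theorem 1.1]{silverstein95}.

\begin{theorem}[\mapa, Silverstein]\label{thm:mp}
Let $X=Y\Sigma_p^{1/2}$, where $\Sigma_p$ is nonrandom and nonnegative
definite, and the entries of $Y$ are i.i.d.\ from a fixed real or complex law
with mean $0$ and variance $1$. Suppose that $\gamma_n\to\gamma\in(0,\infty)$
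and that $H_p\Rightarrow\Hinf$, a probability measure. Then there is a
nonrandom probability measure whose Stieltjes transform $\vinf$ has the
following properties.
\begin{enumerate}
\item Almost surely, $v_n(z)\to\vinf(z)$ for all $z\in\cplus$.
\item For all $z\in\cplus$,
\begin{equation}\label{eq:mp}
z=-\frac{1}{\vinf(z)}
+\gamma\int\frac{\lambda\,d\Hinf(\lambda)}{1+\lambda\vinf(z)}\;.\tag{M-P}
\end{equation}
\end{enumerate}
\end{theorem}

This theorem goes from the population to the sample. Our task is the inverse
problem, which it does not address.

\section{The estimator and statistical considerations}\label{sec:estimator}

\subsection{Formulation of the problem}

For $u\in\cplus$ and $\lambda\in\R$, put $k_u(\lambda)=\lambda/(1+\lambda u)$.
Choose points $z_1,z_2,\ldots$ in $\cplus$ and positive integers $J_n$. For a
probability measure $G$, define the residual and the loss by
\[
e_n(G,z)=\frac{1}{v_n(z)}+z-\gamma_n\int k_{v_n(z)}\,dG\;,
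\qquad
L_n(G)=\max_{j\le J_n}|e_n(G,z_j)|\;.
\]
El Karoui's estimator is a minimizer of $L_n$ over probability measures. In
practice the search is restricted to mixtures of point masses on a grid, or of
the elements of a larger dictionary.

\subsection{Properties of the kernel}

The function $k_u$ is continuous on $\R$. From
$|1+\lambda u|\ge|\lambda|\im u$ and a direct subtraction we get, for
$u,w\in\cplus$,
\begin{equation}\label{eq:identity}
\|k_u\|\le\frac{1}{\im u}\;,\qquad k_u-k_w=(w-u)\,k_uk_w\;.
\end{equation}
Consequently,
\begin{equation}\label{eq:lip}
\|k_u-k_w\|\le\frac{|u-w|}{\im u\,\im w}\;.
\end{equation}
These bounds hold on the whole real line, so we will never need to know where
a measure is supported.

\subsection{Earlier work}

The closest work is the original proof of \citet{elkaroui08}. We keep three of
its ideas: comparing the estimator with $\Hinf$, passing from pointwise to
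uniform convergence of $v_n$ by a Lipschitz bound, and reading the injectivity
of $\vinf$ off \eqref{eq:mp}. Comparing a random criterion with its limit is
standard since \citet{wald49}; \citet{li13} do so for a parametric variant of
the estimator, with real evaluation points. \citet{lw12,lw15} and \citet{kv17}
study other estimators of the spectrum, and \citet{deitmar25} obtains rates
for estimating its holomorphic linear statistics. We know of no other proof of
El Karoui's theorem.

The statement of Lemma \ref{lem:moments} below is not new. After the change of
variable $u\mapsto-1/u$, it is the continuity theorem for Stieltjes transforms
on a set with an accumulation point \citep[Theorem 2]{gh03}. That theorem is
usually proved by combining Helly selection, the identity theorem for analytic
functions and Stieltjes inversion; see \citet[Theorem 5.8]{fk22}. We prove the
lemma directly from \eqref{eq:identity}, which is a form of the resolvent
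identity. The Cayley transform, and approximation by polynomials in
resolvents, are classical devices of spectral theory; for the latter see
\citet[Theorem VIII.20]{rs80}. Our contribution is the observation that they
suffice for the whole consistency proof.

\section{Consistency}\label{sec:consistency}

We show that the true distribution fits the data asymptotically, and that any
sequence of measures which does so converges to it. This covers exact
minimizers of $L_n$, and also approximate ones, so it does not matter whether
the infimum is attained.

\begin{theorem}\label{thm:main}
Assume the setting of Theorem \ref{thm:mp}. Let $J_n\to\infty$, and let the
set $\{z_1,z_2,\ldots\}$ have an accumulation point and be contained in a
compact set $B\subset\cplus$. Then, almost surely, $L_n(\Hinf)\to0$, and every
sequence of probability measures $\hatH$ with $L_n(\hatH)\to0$ satisfies
\[
\hatH\Rightarrow\Hinf\;.
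\]
In particular, if $\hatH$ minimizes $L_n$ over probability measures (on $\R$
or on $[0,\infty)$), then $\hatH\Rightarrow\Hinf$ almost surely.
\end{theorem}

El Karoui's theorem is the last assertion, in the case where $B$ is a closed
ball, the entries of $Y$ have a fourth moment, and the $\Sigma_p$ are positive
definite with uniformly bounded spectra. The proof needs one lemma.

\begin{lemma}\label{lem:moments}
Let $U\subset\cplus$ have an accumulation point $a\in\cplus$. If $G_n$ and $H$
are probability measures and $\int k_u\,dG_n\to\int k_u\,dH$ for every
$u\in U$, then $G_n\Rightarrow H$.
\end{lemma}

\begin{proof}
We may assume $a\notin U$. Let $V$ be the vector space of bounded continuous
functions $f:\R\to\mathbb{C}$ such that $\int f\,dG_n\to\int f\,dH$. It
contains the constants, and is closed under complex conjugation and uniform
limits.

Suppose that $k_uk_a^m\in V$ for all $u\in U$, as is the case for $m=0$.
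Letting $u\to a$ gives $k_a^{m+1}\in V$, by \eqref{eq:lip}. Then, by
\eqref{eq:identity},
\[
k_uk_a^{m+1}=\frac{k_uk_a^m-k_a^{m+1}}{a-u}\in V\qquad\text{for all }u\in U\;.
\]
By induction, $V$ contains all polynomials in $k_a$. In particular it contains
all nonnegative powers of
\[
\phi(\lambda)=1-(a-\bar a)\,k_a(\lambda)=\frac{1+\bar a\lambda}{1+a\lambda}\;,
\]
and their conjugates. The M\"obius map $\phi$ is a homeomorphism from
$\R\cup\{\infty\}$ onto the unit circle. Trigonometric polynomials are
uniformly dense in the continuous functions on the circle (Weierstrass), so
$V$ contains $g\circ\phi$ for every continuous $g$. This includes every
continuous function on $\R$ with compact support. Since $G_n$ and $H$ are
probability measures, $G_n\Rightarrow H$.
\end{proof}

It remains to see that the loss measures the integrals that appear in the
lemma.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
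Fix an outcome for which $v_n\to\vinf$ on $\cplus$. By the Fact, the
convergence is uniform on $B$, and $\vinf(B)$ is a compact subset of $\cplus$.
So there is $\delta>0$ such that $\im\vinf\ge\delta$ and, for large $n$,
$\im v_n\ge\delta$ on $B$.

Let $G$ be any probability measure and $z\in B$. Substituting \eqref{eq:mp}
for the term $z$ in $e_n(G,z)$ gives
\[
e_n(G,z)-\gamma\int k_{\vinf(z)}\,d(\Hinf-G)
=\frac{1}{v_n(z)}-\frac{1}{\vinf(z)}
+\int\left(\gamma k_{\vinf(z)}-\gamma_nk_{v_n(z)}\right)dG\;.
\]
By \eqref{eq:identity} and \eqref{eq:lip}, for large $n$ the modulus of the
right-hand side is at most
\[
\eps_n=\frac{1+\gamma}{\delta^2}\,\sup_B|v_n-\vinf|
+\frac{|\gamma_n-\gamma|}{\delta}\;,
\]
which tends to $0$ and depends on neither $G$ nor $z$. Writing
$u_j=\vinf(z_j)$, we obtain
\begin{equation}\label{eq:key}
\left|\,L_n(G)-\gamma\max_{j\le J_n}
\Bigl|\int k_{u_j}\,d(\Hinf-G)\Bigr|\,\right|\le\eps_n
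\qquad\text{for every }G\;.
\end{equation}

Taking $G=\Hinf$ gives $L_n(\Hinf)\to0$, so the loss of a minimizer also tends
to $0$. Now suppose $L_n(\hatH)\to0$. Since $J_n\to\infty$, taking $G=\hatH$
gives $\int k_{u_j}\,d\hatH\to\int k_{u_j}\,d\Hinf$ for each $j$. Equation
\eqref{eq:mp} recovers $z$ from $\vinf(z)$, so $\vinf$ is injective. Hence
$\{u_j\}$ is an infinite subset of the compact set $\vinf(B)$, and has an
accumulation point in $\cplus$. Lemma \ref{lem:moments} gives
$\hatH\Rightarrow\Hinf$.
\end{proof}

The same inequality \eqref{eq:key} covers the discretized estimator.

\begin{corollary}[Grids and dictionaries]\label{cor:grid}
Keep the assumptions of Theorem \ref{thm:main}. Let $\mathcal{D}_n$ be classes
of probability measures, possibly depending on the data, which almost surely
contain a sequence $G_n\in\mathcal{D}_n$ with $G_n\Rightarrow\Hinf$. If
$L_n(\hatH)\le C\inf_{\mathcal{D}_n}L_n+o(1)$ for a constant $C$, then
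$\hatH\Rightarrow\Hinf$ almost surely.

The condition on $\mathcal{D}_n$ holds if it contains all probability measures
on a grid $T_n$, where $\operatorname{dist}(\lambda,T_n)\to0$ for every
$\lambda$ in the support of $\Hinf$.
\end{corollary}

\begin{proof}
The functions $u\mapsto\int k_u\,d(\Hinf-G_n)$ tend to $0$ pointwise, and by
\eqref{eq:lip} they are $2\delta^{-2}$-Lipschitz on $\vinf(B)$. By the Fact
they tend to $0$ uniformly there, so \eqref{eq:key} gives $L_n(G_n)\to0$.
Hence $L_n(\hatH)\to0$, and Theorem \ref{thm:main} applies. For a grid, let
$G_n$ be the image of $\Hinf$ under rounding to the nearest point of $T_n$,
with ties rounded down. Then $G_n\Rightarrow\Hinf$ by dominated convergence.
\end{proof}

With $C=1$, this contains El Karoui's corollary on grids whose step size tends
to $0$. With $C=\sqrt2$, it covers his linear program, in which $|e_n|$ is
replaced by $\max\{|\re e_n|,|\im e_n|\}$.

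\section{Conclusion}

El Karoui's estimator can be understood as a method of moments. Up to an error
that vanishes uniformly over all candidates, its loss compares the integrals
of the kernels $k_{u_j}$ under the candidate and under the truth. By the
resolvent identity, convergence of these integrals forces convergence of all
trigonometric moments on a circle, and hence weak convergence.

The data enter the proof only through the two conclusions of Theorem
\ref{thm:mp}. The estimator is therefore consistent in any model for which
those conclusions hold, with no further condition on the moments of the data
or on the extreme eigenvalues.

\end{document}
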